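\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\kb}{\bar\kappa}
\newcommand{\pt}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\LL}{L^\infty_x(L^2_v)}
\newcommand{\WL}{W^{1,\infty}_x(L^2_v)}

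\begin{document}
\title{Global Stability of the Ionic Vlasov-Poisson-Boltzmann System Uniformly in the Knudsen Number and the Debye Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider the Vlasov-Poisson-Boltzmann (VPB) system for ions in $\R^3$, with hard spheres or cutoff hard potentials. We prove that the Maxwellian is globally stable under Sobolev perturbations of size $\delta_0\min\{1,{\rm Kn}\}$, where $\delta_0$ depends neither on the Knudsen number ${\rm Kn}\in(0,\infty]$ nor on the Debye length $\eps\in[0,1]$. A single decay estimate describes nonlinear Landau damping, the diffusive regime and the transition between them. The quasineutral and collisionless limits hold uniformly for $t\in[0,\infty)$, with rates $\eps^2$ and $1/{\rm Kn}$. In particular, the limiting Vlasov-Benney equation, whose force loses a derivative, has global Sobolev solutions near the Maxwellian.
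\end{abstract}

\tableofcontents

\section{Introduction}

A dilute gas of ions in a background of thermalized electrons is described by the ionic VPB system
\begin{gather}
\pt_tF+v\cdot\nabla_xF-\nabla_x\phi\cdot\nabla_vF=\ka Q(F,F),\label{V1}\\
-\eps^2\Delta_x\phi+e^{\phi}=\int_{\R^3}F\,dv,\label{V2}
\end{gather}
for the distribution function $F(t,x,v)\ge0$ and the potential $\phi(t,x)$, with $x,v\in\R^3$. There are two parameters: the inverse Knudsen number $\ka=1/{\rm Kn}\in[0,\infty)$ and the Debye length $\eps\in[0,1]$. The collision operator is
$$
Q(F,G)=\frac12\int_{\R^3}\int_{\mathbb S^2}B\,(F'_*G'+F'G'_*-F_*G-FG_*)\,d\omega dv_*,
$$
where $v'=v-[(v-v_*)\cdot\omega]\omega$, $v'_*=v_*+[(v-v_*)\cdot\omega]\omega$, and
$$
B=|v-v_*|^\gamma B_0\Big(\frac{|(v-v_*)\cdot\omega|}{|v-v_*|}\Big),\qquad 0\le\gamma\le1,\quad 0<B_0(z)\le Cz\ \ (0<z\le1).
$$
Hard spheres correspond to $\gamma=1$ and $B_0(z)=z$.

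For fixed positive parameters, VPB systems are well understood near a Maxwellian. Global classical solutions were constructed in \cite{Guo02,YZ,DYZ}, and the spectrum and decay rates of the ionic (or modified) system were found in \cite{LYZ16}. For ${\rm Kn}\to0$, Li, Yang and Zhong \cite{LYZ} obtained global solutions of the electron system for perturbations of size ${\rm Kn}$, and proved their diffusion limit with a rate. Li and Zhong \cite{LZ} did the same for \eqref{V1}--\eqref{V2} with $\eps=1$. All these proofs take their decay from the collisions, and they degenerate as $\ka\to0$.

When $\ka=0$ the field decays by Landau damping \cite{MV}. In $\R^3$ with a fixed screening length, this was proved in finite regularity by Bedrossian, Masmoudi and Mouhot \cite{BMM} and by Han-Kwan, Nguyen and Rousset \cite{HKNR}. For small $\ka>0$ there are linear results \cite{Tri}, and nonlinear results for the Fokker-Planck, Landau and non-cutoff Boltzmann operators \cite{Bed,CLN,LLXZ}. On the torus, the admissible size of Sobolev data depends on $\ka$ (see also \cite{ZZ}), and uniformity in $\ka$ has been reached for Gevrey data \cite{BZZ1,BZZ2}. In the whole space, Bedrossian, Coti Zelati and Dolce \cite{BCD} treated the non-cutoff Boltzmann equation without a field, for data independent of $\ka$. The collision operators in these nonlinear works diffuse in velocity, which a cutoff operator does not.

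The limit $\eps\to0$ is singular for another reason. At $\eps=0$ one has $\phi=\ln\int F\,dv$, so the force is one derivative less regular than the density. Equations of this Vlasov-Benney type are ill-posed for general Sobolev data \cite{BN,HKN}. Han-Kwan and Rousset \cite{HKR} proved the collisionless quasineutral limit for Penrose stable Sobolev data on a short time interval.

In this paper we prove one global stability theorem which covers the whole range of $(\ka,\eps)$, including the edges $\ka=0$ and $\eps=0$, and we justify the limits towards these edges for all time. We know of no earlier global result for a nonlinear cutoff VPB system with data independent of $\ka\le1$, nor of a quasineutral limit for \eqref{V1}--\eqref{V2} which is uniform in time for Sobolev data.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\chi_0=\sqrt M$ and $F=M+\sqrt Mf$. Set
$$
D=\nabla_v-\frac v2,\quad \cT=\pt_t+v\cdot\nabla_x-\nabla_x\phi\cdot D,\quad W=(1-\eps^2\Delta_x)^{-1},\quad \rho[f]=\int f\chi_0dv .
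$$
Writing $\rho=\rho[f]$ and $q(s)=e^s-1-s$, we obtain
\begin{equation}\label{VPB}
\cT f+v\cdot\nabla_x\phi\,\chi_0=\ka Lf+\ka\Gamma(f,f),\qquad \phi=W(\rho-q(\phi)),\qquad f(0)=f_0,
\end{equation}
where $\Gamma(f,g)=M^{-1/2}Q(\sqrt Mf,\sqrt Mg)$ and $Lf=2\Gamma(\chi_0,f)$.

We use the following classical facts, see \cite{Gla,LYZ}. One has $L=K-\nu(v)$, where $K$ is compact and self-adjoint on $L^2_v$ and $\nu(v)\approx(1+|v|)^\gamma$. Let $P_0$ be the orthogonal projection on ${\rm span}\{\chi_0,v\chi_0,|v|^2\chi_0\}$ and $P_1=I-P_0$. Then $LP_0=0$, $P_0\Gamma=0$, and for some $\mu>0$,
\begin{equation}\label{coer}
-(Lf,f)\ge\mu\|P_1f\|_\nu^2 .
\end{equation}

\bigskip
\noindent\textbf{Notations:} The inner products of $L^2_v$ and $L^2_{x,v}$ are $(\cdot,\cdot)$ and $\la\cdot,\cdot\ra$. The symbol $\|\cdot\|$ is the $L^2$ norm in all the space and velocity variables present, $\|f\|_\nu=\|\nu^{1/2}f\|$ and $\|f\|_{1/\nu}=\|\nu^{-1/2}f\|$. We write $\nabla=\nabla_x$. A \emph{Hermite function} is a polynomial in $v$ times $\chi_0$. Constants $C$, and those implied by $\ls$ and $\approx$, never depend on $\ka$, $\eps$ or time. The space $\cH^N$ has the norm
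$$
\|f\|_N^2=\sum_{|\beta|+|\sigma|\le N}\|\pt_x^\beta D^\sigma f\|^2=\sum_{|\beta|+|\sigma|\le N}\|M^{-1/2}\pt_x^\beta\pt_v^\sigma(F-M)\|^2 .
$$
We set $\kb=1+\ka$ and introduce the weights
$$
\lambda(t)=(1+\ka t)^{1/2},\qquad \ell(t)=1+\frac t{\lambda(t)},\qquad \tau(t)=1+\frac t{\lambda(t)^2}.
$$
Here $\ell$ is the length over which the moments have spread, and $\tau$ is the cost of a velocity derivative. They satisfy
\begin{equation}\label{reg}
\left\{\begin{aligned}
&\ell\approx\tau\approx1+t, &&\ka\le1,\ \ka t\le1,\\
&\ell\approx(t/\ka)^{1/2},\quad\tau\approx1/\ka, &&\ka\le1,\ \ka t\ge1,\\
&\ell\approx(1+t/\ka)^{1/2},\quad\tau\approx1, &&\ka\ge1 .
\end{aligned}\right.
\end{equation}
Let $Y=t\nabla_x+D$. For a triple of multi-indices $I=(\alpha,\beta,\sigma)$, let $|I|=|\alpha|+|\beta|+|\sigma|$. Define
$$
\cI_m=\{I:\ |I|\le m,\ |\alpha|\le m-1\},\qquad
\tn{f(t)}_m^2=\sum_{I\in\cI_m}\lambda^{-2|\alpha|}\tau^{-2|\sigma|}\|Y^\alpha\pt_x^\beta D^\sigma f(t)\|^2 .
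$$
The set of $I\in\cI_m$ with $\sigma=0$ is denoted by $\cI_m^0$.

\bigskip
Our main results are the following.

\begin{thm}\label{thm1}
Let $N\ge8$. There exist $\delta_0,C_0>0$, depending only on $N$ and $B$, with the following property. Let $\ka\in[0,\infty)$, $\eps\in[0,1]$, and let $f_0\in\cH^N$ satisfy
$$
M+\sqrt Mf_0\ge0,\qquad (1+\ka)\|f_0\|_N\le\delta_0 .
$$
Then \eqref{VPB} has a unique solution $f\in L^\infty_{loc}([0,\infty);\cH^N)\cap C([0,\infty);\cH^{N-1})$ such that
\begin{equation}\label{main}
\tn{f(t)}_{N-1}+\tau(t)^{-1/4}\tn{f(t)}_N\le C_0\|f_0\|_N,\qquad t\ge0 .
\end{equation}
Moreover $F\ge0$, and for $0\le j\le N-4$,
\begin{equation}\label{dec1}
\|f(t)\|_{\LL}+\ell(t)^j\|\nabla^j(\rho,\phi)(t)\|_{L^\infty_x}\le C\|f_0\|_N\,\ell(t)^{-3/2}.
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
In Theorem \ref{thm1}, let $N\ge13$ and suppose that
$$
\|f_0\|_*:=\|f_0\|_N+\sum_{|\beta|+|\sigma|\le N-9}\|\pt_x^\beta D^\sigma f_0\|_{L^1_x(L^2_v)}<\infty .
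$$
Then, after decreasing $\delta_0$ if necessary, we have for $0\le j\le N-13$,
\begin{equation}\label{dec2}
\|\nabla^j(\rho,\phi)(t)\|_{L^\infty_x}\le C\|f_0\|_*\Big(1+\frac t{\sqrt{1+\ka t}}\Big)^{-3-j}.
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
Let $(f^{\ka,\eps},\phi^{\ka,\eps})$ be the solutions of Theorem \ref{thm1} with the same data $f_0$. Then
\begin{equation}\label{qn}
\sup_{t\ge0}\Big(\|f^{\ka,\eps}-f^{\ka,0}\|_{\WL}+\|\phi^{\ka,\eps}-\phi^{\ka,0}\|_{W^{1,\infty}_x}\Big)\le C\delta_0\,\eps^2,
\end{equation}
and for $\ka\le1$,
\begin{equation}\label{cl}
\sup_{t\ge0}\Big(\|f^{\ka,\eps}-f^{0,\eps}\|_{\WL}+\|\phi^{\ka,\eps}-\phi^{0,\eps}\|_{W^{1,\infty}_x}\Big)\le C\delta_0\,\ka .
\end{equation}
Under the assumptions of Theorem \ref{thm2}, we also have for each $\eps\in[0,1]$,
\begin{equation}\label{att}
\lim_{\ka\to0}\ \sup_{t\ge0}\big\|f^{\ka,\eps}(t)-e^{-\ka\nu(v)t}f^{0,\eps}(t)\big\|_{L^2_{x,v}}=0 .
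\end{equation}
\end{thm}

\begin{remark}
For $\ka\ge1$, the size of the data and the time scale $t\sim\ka$ are those of the diffusive scaling in \cite{LYZ,LZ}. For $\ka\le1$, the size is independent of both parameters. The rate in \eqref{dec2} is then the free transport rate $t^{-3-j}$ up to the collision time $1/\ka$, and the diffusive rate $(\ka/t)^{(3+j)/2}$ afterwards. By \eqref{att}, weak cutoff collisions attenuate the collisionless solution at the collision frequency, so there is no enhanced dissipation.
\end{remark}

\begin{remark}
The proof uses $0\le W\le1$ and no smoothing property of $W$, except in the local existence of approximate solutions. It does not apply to the electron system of \cite{LYZ}, where $W=(-\Delta_x)^{-1}$ is unbounded and carries weakly damped plasma oscillations. We make no claim about that system as $\ka\to0$.
\end{remark}

The proof is an energy method. The vector field $t\nabla_x+\nabla_v$ was used for Vlasov-Poisson in \cite{Smu}, and with collisions in \cite{CLN,BCD}. The weight $e^\phi$ is Guo's \cite{Guo12}, and the use of two levels of norms with a growing top level follows \cite{BMM}. Our multiplier is a version of the one introduced by Jabin, Lin and Tadmor \cite{JLT} to prove averaging lemmas. We add three observations. First, its commutator stays positive in the presence of the self-consistent force, which replaces the Penrose and Volterra analysis. Second, its commutator with the nonlinear transport costs only a derivative that the norm already contains. Third, at the velocity scale $1/\tau$ it controls, globally in time, the term that loses a derivative when $\eps=0$.

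The paper is arranged as follows. Section \ref{s2} contains the estimates on the vector fields and the multiplier. Section \ref{s3} treats a linear system with a given potential. The three theorems are proved in Section \ref{s4}.

\section{Vector fields and smoothing multiplier}\label{s2}

Set
$$
\theta_0=\kb^{-1}\tau^{5/4}\ell^{-5/2},\qquad \theta=\theta_0+\frac{\tau'}\tau+\kb^{-1}\tau^2\ell^{-3}.
$$
The functions $\lambda,\ell,\tau$ are nondecreasing, and direct computation gives
\begin{equation}\label{w1}
1\le\tau\le\ell,\qquad \ka\tau\le\kb,\qquad \tau'+\ka\tau\ge3/4 .
\end{equation}
From \eqref{reg} we get, for each fixed $p>2$,
\begin{equation}\label{w2}
\int_0^\infty\theta_0\,dt\ls1,\qquad \int_0^t\theta\,ds\ls1+\ln\tau(t),\qquad \int_0^\infty\tau\ell^{-p}dt\ls\kb .
\end{equation}

The operators $-D_j$ are the creation operators of the harmonic oscillator. Hence
\begin{equation}\label{herm}
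\begin{gathered}
\|D_ju\|^2=\|\pt_{v_j}u\|^2+\tfrac14\|v_ju\|^2+\tfrac12\|u\|^2,\\
\sum_{|\sigma|\le k}\|D^\sigma u\|\approx\sum_{|\sigma|+|\sigma'|\le k}\|v^{\sigma'}\pt_v^\sigma u\| .
\end{gathered}
\end{equation}
The shear $g(x,v)\mapsto g(x+tv,v)$ turns $Y$ into $D$, so also $\|(1+|v|)g\|\ls\|Yg\|$.

The operators $Y_j,\pt_{x_j},D_j$ commute with each other, and $Y_j,\pt_{x_j}$ commute with $\pt_t+v\cdot\nabla$. Since $\sqrt MDf=\nabla_v(\sqrt Mf)$ and $Q$ is translation invariant, all three obey the Leibniz rule on $\Gamma$. They preserve the range of $P_1$, and $\rho[Y^\alpha g]=(t\nabla)^\alpha\rho[g]$.

\begin{lem}\label{vf}
In $L^2_v$ we have
\begin{equation}\label{gam}
\|\Gamma(f,g)\|_{1/\nu}\ls\|f\|_\nu\|g\|+\|f\|\|g\|_\nu,\qquad \|\Gamma(f,g)\|\ls\|\nu f\|\|g\|+\|f\|\|\nu g\| .
\end{equation}
For $g=g(x,v)$, $t\ge0$, $j\ge0$ and any fixed Hermite function $\psi$,
\begin{align}
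\|g\|_{\LL}&\ls\ell^{-3/2}\sum_{|\alpha|+|\beta|\le2}\lambda^{-|\alpha|}\|Y^\alpha\pt_x^\beta g\|,\label{sob}\\
\|\nabla^j(g,\psi)\|&\ls\ell^{-j}\sum_{|\alpha|+|\beta|\le j}\lambda^{-|\alpha|}\|Y^\alpha\pt_x^\beta g\|.\label{mom}
\end{align}
\end{lem}

\begin{proof}
The bounds \eqref{gam} are classical. A loss term is at most $C\nu|f|\,\|g\|$. The square of a gain term is at most $C\nu\iint B|f'g'_*|^2d\omega dv_*$. One then changes variables $(v,v_*)\to(v',v'_*)$ and uses $B+\nu(v)\ls\nu(v')+\nu(v'_*)$.

If $t\le\lambda$, then $\ell\le2$ and \eqref{sob} is the Sobolev inequality in $x$. Otherwise let $h(y,v)=g(y+tv,v)$. Agmon's inequality in the velocity variable gives
$$
\int|g(x,v)|^2dv\le t^{-3}\int\sup_v|h(y,v)|^2dy\ls t^{-3}\|\nabla_vh\|\,\|\nabla_v^2h\| .
$$
Now \eqref{sob} follows from \eqref{herm} and $\|D^\alpha h\|=\|Y^\alpha g\|$. For \eqref{mom}, iterate the identity $t\pt_{x_j}(g,\psi)=(Y_jg,\psi)+(g,(\pt_{v_j}+v_j/2)\psi)$.
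\end{proof}

Let $\xi$ and $\eta$ be the Fourier variables of $x$ and $v$. We introduce the multipliers
$$
\Omega=(\ka^2+|\xi|^2)^{1/2},\qquad \Theta=|\xi|^2/\Omega .
$$
They satisfy
\begin{equation}\label{om}
\Theta\Omega=|\xi|^2,\qquad \Theta\le\Omega\le\Theta+\ka,\qquad |\xi|^2\ls\kb\,\Theta\,(1+|\xi|^2).
\end{equation}
For $R\ge1$, let $\la\nabla_v/R\ra=(1-R^{-2}\Delta_v)^{1/2}$ and
$$
\cK_R(g)=R^{-1}\big\|\Theta^{1/2}\la\nabla_v/R\ra^{-3/2}g\big\|^2 .
$$
Note that $\|\Theta^{1/2}(g,\psi)\|^2\ls\cK_1(g)$ for any fixed Hermite function $\psi$. Let $\cA_R$ be the operator with symbol
$$
a_R(\xi,\eta)=\frac\xi\Omega\cdot\frac\eta{(R^2+|\eta|^2)^{1/2}} .
$$
It is real and self-adjoint, with norm at most one. The next lemma is the source of all space-time estimates in this paper.

\begin{lem}\label{pos}
There is an absolute constant $R_0\ge1$ such that for $R\ge R_0$, $\ka\ge0$ and $\eps\ge0$,
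$$
\big\la v\cdot\nabla h+v\cdot\nabla W\rho[h]\,\chi_0,\ \cA_Rh\big\ra\ge\tfrac14\cK_R(h).
$$
\end{lem}

\begin{proof}
Fix $\xi\ne0$, and let $n=\xi/|\xi|$ and $k=\la\nabla_v/R\ra^{-3/2}\hat h(\xi,\cdot)$. In the variable $\eta$, the operator $i\xi\cdot v$ becomes $-\xi\cdot\nabla_\eta$. Since
$$
\xi\cdot\nabla_\eta a_R=\frac{|\xi|^2(R^2+|\eta|^2)-(\xi\cdot\eta)^2}{\Omega(R^2+|\eta|^2)^{3/2}}\ge\frac\Theta R\Big(1+\frac{|\eta|^2}{R^2}\Big)^{-3/2},
$$
the transport term contributes at least $\frac\Theta{2R}\|k\|^2$. For the force we compute
$$
\cA_R(i\xi\cdot v\chi_0)=\frac\Theta R\la\nabla_v/R\ra^{-1}\psi_n,\qquad \psi_n=\Big(1-\frac{(n\cdot v)^2}2\Big)\chi_0 .
$$
Thus the frequency $\xi$ contributes at least
$$
\frac\Theta{2R}\Big(\|k\|^2+2W(\xi)\,{\rm Re}\,(k,X_R)\overline{(k,X_R')}\Big),
$$
where $X_R=\la\nabla_v/R\ra^{3/2}\chi_0$ and $X_R'=\la\nabla_v/R\ra^{1/2}\psi_n$. For real $X,X'$ one has
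$$
2{\rm Re}\,(k,X)\overline{(k,X')}\ge\big((X,X')-\|X\|\|X'\|\big)\|k\|^2 .
$$
As $R\to\infty$, uniformly in $n$,
$$
(X_R,X'_R)-\|X_R\|\|X'_R\|\to(\chi_0,\psi_n)-\|\psi_n\|=\frac{1-\sqrt3}2>-\frac12 .
$$
Since $0\le W(\xi)\le1$, the lemma follows by integration in $\xi$.
\end{proof}

\begin{lem}\label{mult}
\begin{enumerate}
\item[(1)] If $u(x)$ takes values in a Hilbert space and $p(x)$ is a bounded linear map into another one, then
\begin{equation}\label{prod}
\|\Omega^{1/2}(pu)\|\ls\|p\|_{W^{1,\infty}_x}\big(\|\Theta^{1/2}u\|+\kb^{1/2}\|u\|\big).
\end{equation}
\item[(2)] Uniformly in $R\ge1$, we have $\ka\|\cA_Rh\|_\nu^2\ls\ka\|P_1h\|_\nu^2+\cK_1(h)$.
\item[(3)] Let $V=\nabla\phi\cdot\nabla_v$. Uniformly in $R\ge1$,
$$
\|[\cA_R,V]h\|\ls\|\nabla\phi\|_{L^\infty}\|\nabla_vh\|,\qquad \|[\cA_R,V]\pt_{x_k}h\|\ls\|\widehat{\nabla^2\phi}\|_{L^1}\|\nabla_vh\| .
$$
\end{enumerate}
\end{lem}

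\begin{proof}
(1) Multiplication by $p$ has norm $\ls\|p\|_{W^{1,\infty}}$ for both $\|u\|$ and $\|(\kb+|\xi|)\hat u\|$. Interpolate, and use $\kb+|\xi|\ls\kb+\Theta$.

(2) The symbol $\eta(R^2+|\eta|^2)^{-1/2}$ and its gradient are bounded. Hence the corresponding operator is bounded on $L^2(dv)$ and on $L^2((1+|v|^2)dv)$, and by interpolation on $L^2(\nu dv)$. Therefore $\|\cA_Rh\|_\nu\ls\|P_1h\|_\nu+\||\xi|\Omega^{-1}P_0\hat h\|$. It remains to note that $\ka|\xi|^2\Omega^{-2}\le\Theta$.

(3) Only the factor $\xi/\Omega$ fails to commute with $V$, and the first bound is immediate. The vector $\xi/\Omega$ consists of three components of the unit vector in the direction $(\xi,\ka)\in\R^4$. Hence
$$
\Big|\frac\xi{\Omega(\xi)}-\frac{\xi'}{\Omega(\xi')}\Big|\,|\xi'|\le2|\xi-\xi'| ,
$$
and Young's convolution inequality gives the second bound.
\end{proof}

\section{Estimates of the linear system}\label{s3}

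In this section we fix $T>0$, and all suprema and integrals in time are over $[0,T]$. The potential $\phi(t,x)$ in $\cT$ and a vector field $w(t,x,v)$ are given. We assume that
\begin{gather}
\ell^{3/2}\|\phi\|_{L^\infty}+\ell^{5/2}\big(\|\nabla\phi\|_{L^\infty}+\|\pt_t\phi\|_{L^\infty}+\|\widehat{\nabla^2\phi}\|_{L^1}\big)\le\delta/\kb,\label{H1}\\
\|\la\nabla_v/\tau\ra^{3/2}w\|_{\WL}\le\delta_*\tau\ell^{-3/2}/\kb,\qquad 0\le\delta_*\le\delta,\label{H2}
\end{gather}
where $\delta$ is small, independently of $\ka,\eps,T$. Every function to which an energy identity is applied will belong to $L^\infty(\cH^2)\cap C(\cH^1)$, which justifies the computations. Set
$$
\cN(g)=\sup\|g\|^2+\int\big(\ka\|P_1g\|_\nu^2+\cK_1(g)\big)dt,\qquad [b]^2=\sup\|b\|^2+\int\|\Omega^{1/2}b\|^2dt .
$$
By \eqref{prod} and \eqref{w2}, if $\|p(t)\|_{W^{1,\infty}}\ls\delta\ell^{-3/2}/\kb$, then
\begin{equation}\label{prod2}
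[pu]^2\ls\delta^2\Big(\sup\|u\|^2+\int\|\Theta^{1/2}u\|^2dt\Big).
\end{equation}

We begin with an estimate for a single derivative of the solution. The last source term below is the one that loses a derivative.

\begin{lem}\label{one}
Let $\psi_1,\dots,\psi_k$ be fixed vectors of Hermite functions. Let $g$ solve
$$
\cT g+v\cdot\nabla W\rho[g]\,\chi_0=\ka Lg+S+\ka H+\sum_{j=1}^k\nabla b_j\cdot\psi_j+\nabla\zeta\cdot w,
$$
where $P_0H=0$, and $b_j,\zeta$ are functions of $(t,x)$. Suppose that $\|g\|\le E(t)$, and that one of the following holds:
$$
{\rm(a)}\ \|Dg\|\le\tau E;\qquad {\rm(b)}\ g=\pt_{x_i}g'\ \text{with}\ \|Dg'\|\le\tau E;\qquad {\rm(c)}\ \phi=0 .
$$
Then
\begin{align}
\cN(g)\ls{}&\|g(0)\|^2+\int\big(\|S\|E+\ka\|H\|_{1/\nu}^2\big)dt+\sum_j[b_j]^2\notag\\
&+\delta\sup E^2+\delta_*\int\big(\|\Theta^{1/2}\zeta\|^2+\theta E^2\big)dt.\label{one1}
\end{align}
\end{lem}

\begin{proof}
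First, we remove the unbounded coefficient $v\cdot\nabla\phi/2$ from $\cT$. Let $h=e^{\phi/2}g$ and $p=e^{\phi/2}-1$. By \eqref{prod2}, $\cN(h)\approx\cN(g)$. A direct computation gives
\begin{equation}\label{heq}
\pt_th+v\cdot\nabla h+v\cdot\nabla W\rho[h]\,\chi_0-\ka Lh=G,
\end{equation}
$$
G=\nabla\phi\cdot\nabla_vh+\tilde S+\ka e^{\phi/2}H+\sum_{j=0}^k\nabla\tilde b_j\cdot\psi_j+\nabla\zeta\cdot e^{\phi/2}w .
$$
Here $\psi_0=v\chi_0$, $\tilde b_0=W(p\rho[g])-pW\rho[g]$, and $\tilde b_j=e^{\phi/2}b_j$ for $j\ge1$. The term $\tilde S$ consists of $e^{\phi/2}S$, of $\pt_t\phi\,h/2$, and of the terms produced by moving $e^{\phi/2}$ inside the gradients. By \eqref{H1} and \eqref{prod2},
\begin{equation}\label{til}
\|\tilde S\|\ls\|S\|+\delta\theta_0\Big(E+\sum_j\|b_j\|\Big),\qquad \sum_{j=0}^k[\tilde b_j]^2\ls\delta^2\cN(g)+\sum_{j=1}^k[b_j]^2 .
\end{equation}

Next, we test $G$ against each of the functions
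$$
u_0=h+W\rho[h]\chi_0,\qquad u_1=\cA_{R_0}h,\qquad u_2=\cA_{R_0\tau}h .
$$
Let $\cD=\ka\|P_1h\|_\nu^2+\cK_1(h)$. By Lemma \ref{mult}(2), each $u\in\{u_0,u_1,u_2\}$ satisfies
\begin{equation}\label{tests}
\|u\|\ls E,\qquad \ka\|P_1u\|_\nu^2+\cK_1(u)\ls\cD,\qquad \cK_\tau(u)\ls\cK_\tau(h)+\cD .
\end{equation}

For the transport term we claim that
\begin{equation}\label{tr}
|\la\nabla\phi\cdot\nabla_vh,u\ra|\ls\delta\theta_0E^2 .
\end{equation}
For $u_0$, the pairing with $h$ vanishes, and in the other part the derivative is moved to $\chi_0$. For $u=\cA_Rh$, the left side equals $\frac12|\la[\cA_R,V]h,h\ra|$, because $V$ is skew-adjoint. In case (a) we use the first bound of Lemma \ref{mult}(3). In case (b) we write
$$
h=\pt_{x_i}(e^{\phi/2}g')-\tfrac12\pt_{x_i}\phi\,e^{\phi/2}g'
$$
and use both bounds. In either case we obtain $C\delta\kb^{-1}\ell^{-5/2}\tau E^2$, which proves \eqref{tr}. Case (c) is trivial.

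Since $P_0H=0$ and $|\xi|=\Omega^{1/2}\Theta^{1/2}$, it follows from \eqref{tests} that
$$
\ka|\la e^{\phi/2}H,u\ra|\ls\ka^{1/2}\|H\|_{1/\nu}\cD^{1/2},\qquad |\la\nabla\tilde b_j\cdot\psi_j,u\ra|\ls\|\Omega^{1/2}\tilde b_j\|\,\cD^{1/2}.
$$
For the last term of $G$, write
$$
(e^{\phi/2}w,u)=\big(e^{\phi/2}\la\nabla_v/\tau\ra^{3/2}w,\ \la\nabla_v/\tau\ra^{-3/2}u\big)
$$
and apply \eqref{prod} and \eqref{H2}. Using $\tau\le\ell$ and the definition of $\theta$, we get
\begin{align*}
|\la\nabla\zeta\cdot e^{\phi/2}w,u\ra|&\le\|\Theta^{1/2}\zeta\|\,\|\Omega^{1/2}(e^{\phi/2}w,u)\|\\
&\ls\delta_*\kb^{-1}\tau\ell^{-3/2}\|\Theta^{1/2}\zeta\|\big(\tau^{1/2}\cK_\tau(u)^{1/2}+\kb^{1/2}E\big)\\
&\ls\delta_*\big(\|\Theta^{1/2}\zeta\|^2+\cK_\tau(h)+\cD+\theta E^2\big).
\end{align*}
Altogether, for any $c\in(0,1)$,
\begin{equation}\label{Gu}
|\la G,u\ra|\le(c+C\delta)\cD+C\delta_*\cK_\tau(h)+C_c\,\cG(t).
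\end{equation}
By \eqref{til}, the function $\cG$ can be chosen so that $\int\cG\,dt$ is bounded by a constant times the sum of $\delta^2\cN(g)$ and the right side of \eqref{one1}.

Finally, we combine the three identities. Testing \eqref{heq} with $u_0$ and using \eqref{coer},
\begin{equation}\label{en}
\frac12\frac d{dt}\big(\|h\|^2+\|W^{1/2}\rho[h]\|^2\big)+\mu\ka\|P_1h\|_\nu^2\le\la G,u_0\ra .
\end{equation}
For $R=R_0$ or $R=R_0\tau$ we have $|\pt_ta_R|\le R'/R$. Hence Lemma \ref{pos} and \eqref{tests} give
\begin{equation}\label{mor}
\frac12\frac d{dt}\la\cA_Rh,h\ra+\frac14\cK_R(h)\le\frac{R'}R\|h\|^2+C\ka^{1/2}\|P_1h\|_\nu\cD^{1/2}+\la G,\cA_Rh\ra .
\end{equation}
Note that $\cK_{R_0}\approx\cK_1$ and $\cK_{R_0\tau}\approx\cK_\tau$. Add to \eqref{en} a small fixed multiple of \eqref{mor} with $R=R_0$. Choosing $c$ and then $\delta$ small in \eqref{Gu}, we obtain
$$
\cN(h)\ls\|h(0)\|^2+\int\cG\,dt+\delta_*\int\cK_\tau(h)dt .
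$$
On the other hand, \eqref{mor} with $R=R_0\tau$ gives
$$
\int\cK_\tau(h)dt\ls\cN(h)+\int(\cG+\theta E^2)dt .
$$
Substituting this in the previous bound and absorbing the terms $C\delta\cN(h)$ proves \eqref{one1}.
\end{proof}

We now commute with the vector fields. Let $\Lambda=\lambda(T)$, which is a constant, and set
$$
Z^I=\Lambda^{-|\alpha|}\tau^{-|\sigma|}Y^\alpha\pt_x^\beta D^\sigma,\qquad g_I=Z^Ig,\qquad \cE_m(t)=\sum_{I\in\cI_m}\|g_I(t)\|^2 .
$$
For a function $u(t,x)$ and $J=(\alpha,\beta,0)$, we put $Z^Ju=(t/\Lambda)^{|\alpha|}\pt_x^{\alpha+\beta}u$. Then $\rho[g_J]=Z^J\rho[g]$, and $Z^I(ug)$ is a linear combination of the terms $Z^Ju\,Z^{I-J}g$ with $J\le I$ of this form. Define
$$
\cX_m(g;T)=\sup\cE_m+\sum_{I\in\cI_m^0}\cN(g_I)+\frac\ka{\kb^2}\sum_{I\in\cI_m}\int\ell^{-3}\|g_I\|_\nu^2dt .
$$
In $\cX_m(g;t)$ the constant $\Lambda$ is $\lambda(t)$. Therefore
\begin{equation}\label{cmp}
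\cE_m(t)\le\tn{g(t)}_m^2\le\cX_m(g;t),\qquad 0\le t\le T .
\end{equation}

\begin{lem}\label{lin}
Let $1\le m\le N$, and let $g$ solve
$$
\cT g+v\cdot\nabla(W\rho[g]+b)\,\chi_0=\ka Lg+S+\ka H,\qquad P_0H=0 .
$$
Suppose that for $I\in\cI_m$,
\begin{equation}\label{split}
Z^IS+Z^I(\nabla\phi\cdot Dg)-\nabla\phi\cdot Dg_I=S_I+\nabla\zeta_I\cdot w,
\end{equation}
where $\zeta_I=0$ if $\sigma\ne0$. Then
\begin{align}
\cX_m(g;T)\ls{}&\|g(0)\|_m^2+\sum_{I\in\cI_m}\int\big(\|S_I\|\cE_m^{1/2}+\ka\|Z^IH\|_{1/\nu}^2\big)dt\notag\\
&+\sum_{I\in\cI_m^0}\Big([Z^Ib]^2+\delta_*\int\|\Theta^{1/2}\zeta_I\|^2dt\Big)+\delta_*\int\theta\cE_mdt.\label{lin1}
\end{align}
If $\phi=0$ and $b=0$, then also, with sums over $|I|\le m$ and $\sigma=0$,
\begin{equation}\label{lin2}
\sum\cN(g_I)\ls\|g(0)\|_m^2+\sum\Big(\int\|Z^IS\|dt\Big)^2+\sum\ka\int\|Z^IH\|_{1/\nu}^2dt .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi=W\rho[g]+b$. Since $D\chi_0=-v\chi_0$, we have
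\begin{align}
&\cT g_I+|\sigma|\frac{\tau'}\tau g_I+\frac1\tau\sum_j\sigma_jg_{(\alpha,\beta+e_j,\sigma-e_j)}-\ka Lg_I\notag\\
&\quad=S_I+\nabla\zeta_I\cdot w+\ka Z^IH+\sum_{\alpha'\le\alpha}\binom\alpha{\alpha'}\frac{\nabla Z^{(\alpha',\beta,0)}\varphi\cdot DD^{\alpha-\alpha'+\sigma}\chi_0}{\Lambda^{|\alpha-\alpha'|}\tau^{|\sigma|}}\notag\\
&\qquad+2\ka\sum_{(\alpha',\sigma')<(\alpha,\sigma)}\binom\alpha{\alpha'}\binom\sigma{\sigma'}\frac{\Gamma(D^{\alpha-\alpha'+\sigma-\sigma'}\chi_0,\,g_{(\alpha',\beta,\sigma')})}{\Lambda^{|\alpha-\alpha'|}\tau^{|\sigma-\sigma'|}} .\label{gI}
\end{align}
Denote by $\mathcal R$ the sum of $\delta\cX_m(g;T)$ and the right side of \eqref{lin1}.

First, let $\sigma=0$. Then \eqref{gI} has the form treated in Lemma \ref{one}, with $E=C\cE_m^{1/2}$. Indeed, (a) holds if $|I|<m$. If $|I|=m$, then $\beta\ne0$ by the definition of $\cI_m$, and (b) holds. The terms containing $b$ are bounded by the norms $[Z^Jb]$. Each of the other terms with $I'=(\alpha',\beta,0)<I$ carries at least one factor $\Lambda^{-1}$. Since $\ka T\le\Lambda^2$, \eqref{om} and \eqref{gam} give
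$$
\Lambda^{-2}[W\rho[g_{I'}]]^2+\Lambda^{-2}\ka\int\|\Gamma(D^{\alpha-\alpha'}\chi_0,g_{I'})\|_{1/\nu}^2dt\ls\cN(g_{I'}).
$$
Induction on $|\alpha|$ yields
\begin{equation}\label{s0}
\sum_{I\in\cI_m^0}\cN(g_I)\ls\mathcal R .
\end{equation}
When $\phi=0$ and $b=0$, the same induction with case (c), $w=0$ and $E=\|g_I\|$ proves \eqref{lin2}.

Next, let $\sigma\ne0$. We test \eqref{gI} with $e^\phi g_I$ and use
$$
\la\cT g_I,e^\phi g_I\ra=\frac12\frac d{dt}\|e^{\phi/2}g_I\|^2-\frac12\la\pt_t\phi\,g_I,e^\phi g_I\ra .
$$
Put $r=\tau^{-1}+\ka\le\kb$ and $U=\sum_{J\in\cI_m^0}(\|g_J\|^2+\|Z^Jb\|^2)$. As $P_0D^\sigma$ is bounded, $\|P_0g_I\|^2\ls U$. Hence, by \eqref{coer} and \eqref{w1}, the terms $|\sigma|\tau'g_I/\tau$ and $-\ka Lg_I$ contribute at least
$$
c\big(r\|g_I\|^2+\ka\|g_I\|_\nu^2\big)-CrU .
$$
Since $(\alpha',\beta+e_j,0)\in\cI_m^0$, the sum containing $\varphi$ has norm at most $C\tau^{-1}U^{1/2}$.

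The two remaining sums in \eqref{gI} contain only functions $g_J$, $J\in\cI_m$, with a smaller value of $|\alpha|+|\sigma|$. By \eqref{gam} and Young's inequality, they cost a small part of the positive term above, plus $C\sum_J(r\|g_J\|^2+\ka\|g_J\|_\nu^2)$. For $J\in\cI_m^0$ this is at most $CrU+C\ka\|P_1g_J\|_\nu^2$. The other $J$ are absorbed by forming
$$
\tilde\cE=\sum_{I\in\cI_m\setminus\cI_m^0}c_1^{|\alpha|+|\sigma|}\|e^{\phi/2}g_I\|^2
$$
with a small fixed $c_1>0$. We arrive at
\begin{equation}\label{s1}
\frac d{dt}\tilde\cE+cr\tilde\cE+c\ka\sum_{I\in\cI_m\setminus\cI_m^0}\|g_I\|_\nu^2\le CrU+U_1,
\end{equation}
where $U_1\ge0$ and, by \eqref{s0}, $\sup U+\int U_1dt\ls\mathcal R$.

Integrating \eqref{s1} with the factor $\exp(c\int r)$ gives $\sup\tilde\cE\ls\mathcal R$. Multiplying \eqref{s1} instead by the nonincreasing function $\ell^{-3}$, and using $\int r\ell^{-3}dt\ls\kb^2$, we get
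$$
\ka\int\ell^{-3}\|g_I\|_\nu^2dt\ls\kb^2\mathcal R .
$$
For $\sigma=0$ the last bound follows directly from \eqref{s0} and \eqref{w2}. Thus $\cX_m\ls\mathcal R$, and \eqref{lin1} follows for small $\delta$.
\end{proof}

\section{Global existence and singular limits}\label{s4}

The operator $W$ is the convolution with a probability measure. It therefore has norm at most one on $L^p$, $W^{1,\infty}$ and $\dot H^s$. If $\|\rho\|_{H^2}$ is small, the contraction principle gives a solution of $\phi=W(\rho-q(\phi))$ with $\|\phi\|_{H^2}\ls\|\rho\|_{H^2}$. It is unique in $H^2$ because $e^\phi$ is increasing.

We use the inequality
$$
\|u_1u_2\|_{\dot H^s}\ls\|u_1\|_{L^\infty}\|u_2\|_{\dot H^s}+\|u_2\|_{L^\infty}\|u_1\|_{\dot H^s},\qquad s\ge0,
$$
see \cite{GO}. Applied to the power series of $q$, it gives for $0\le s\le N+2$,
\begin{equation}\label{ell}
\|\phi\|_{\dot H^s}+\|e^\phi-1\|_{\dot H^s}\ls\|\rho\|_{\dot H^s},\qquad \|\phi-W\rho\|_{\dot H^s}\ls\|\phi\|_{L^\infty}\|\rho\|_{\dot H^s}.
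\end{equation}

\begin{lem}\label{pt}
Let $f$ solve \eqref{VPB} on $[0,T]$, with $\tn{f(t)}_{N-1}\le A\le\delta/\kb$ and $\delta$ small. Then
\begin{gather}
\|\nabla^j(\rho,\phi)\|\ls A\ell^{-j}\quad(j\le N-2),\notag\\
\|\widehat{\nabla^j(\rho,\phi)}\|_{L^1}\ls A\ell^{-j-3/2}\quad(j\le N-4),\label{p1}\\
\|Z^Jf\|_{\LL}+\tau^{-1}\|DZ^Jf\|_{\LL}\ls A\ell^{-3/2}\quad(|J|\le N-4).\label{p2}
\end{gather}
The conditions \eqref{H1}--\eqref{H2} hold for $\phi$ and $w=Df$, with $\delta$ and $\delta_*$ replaced by $C\delta$. Moreover, for any $g$, $|J|\le N-4$ and $J'\in\cI_m$,
\begin{equation}\label{p3}
\ka\int_0^T\|\Gamma(Z^Jf,Z^{J'}g)\|_{1/\nu}^2dt\ls\delta^2\cX_m(g;T).
\end{equation}
\end{lem}

\begin{proof}
The bounds \eqref{p1} follow from \eqref{mom}, \eqref{ell} and $\|\hat u\|_{L^1}^2\ls\|\nabla u\|\|\nabla^2u\|$. The bound \eqref{p2} follows from \eqref{sob}. Together with \eqref{herm} it gives \eqref{H2}, since $N-4\ge3$.

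By the conservation of mass,
$$
\pt_t\phi=-W\big({\rm div}(f,v\chi_0)+(e^\phi-1)\pt_t\phi\big).
$$
Hence $\|\pt_t\phi\|_{L^\infty}\ls\|\nabla(f,v\chi_0)\|_{L^\infty}\ls A\ell^{-5/2}$ by \eqref{mom}, and \eqref{H1} holds.

Finally, $\|u\|_\nu^2\ls\|u\|\|Du\|$ in $L^2_v$. By \eqref{gam} and \eqref{p2}, the integrand in \eqref{p3}, including the factor $\ka$, is at most
$$
CA^2\ell^{-3}\big(\ka\tau\|Z^{J'}g\|^2+\ka\|Z^{J'}g\|_\nu^2\big).
$$
Since $\ka\tau\le\kb$ and $\int\ell^{-3}dt\ls\kb$, its integral is at most $CA^2\kb^2\cX_m$.
\end{proof}

For $\eps>0$ the local theory is the usual one.

\begin{lem}\label{loc}
There is $\delta_1>0$, independent of $\ka$ and $\eps$, such that the following holds. Let $\eps>0$, $f_0\in\cH^{N+2}$, $M+\sqrt Mf_0\ge0$ and $\|f_0\|_{H^2_x(L^2_v)}\le\delta_1$. Then \eqref{VPB} has a local solution in $L^\infty(\cH^{N+2})\cap C(\cH^{N+1})$ with $F\ge0$. It can be continued as long as $\|f\|_{H^2_x(L^2_v)}\le\delta_1$ and $\|f\|_N$ stays bounded.
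\end{lem}

\begin{proof}
We use the iteration of \cite{Guo02}, which preserves nonnegativity:
$$
(\pt_t+v\cdot\nabla-\nabla\phi^k\cdot\nabla_v)F^{k+1}+\ka F^{k+1}\iint BF^k_*\,d\omega dv_*=\ka\iint BF^{k\prime}F^{k\prime}_*\,d\omega dv_* .
$$
Apply $\pt_x^\beta D^\sigma$, $|\beta|+|\sigma|\le N+2$, to the equation of $f^{k+1}$, and test with $e^{\phi^k}\pt_x^\beta D^\sigma f^{k+1}$. The weight cancels the term $v\cdot\nabla\phi^k/2$. The force terms lose no derivative, because $\eps>0$.

The gain and loss terms separately obey the Leibniz rule and \eqref{gam}. Consider the collision terms in which all derivatives fall on one unknown. The linear ones are the dissipative term $-\ka\nu$ and the bounded operator $\ka K$. The quadratic ones are controlled by the first bound in \eqref{gam}, the dissipation and the smallness of $\delta_1$. In every other collision term, each unknown has at most $N+1$ derivatives. Such terms are bounded in $L^2$ by the second bound in \eqref{gam} and $\|\nu u\|\ls\|Du\|$.

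In each product, the factor taken in $L^\infty_x$ needs at most $(N+2)/2+3\le N$ derivatives. The resulting inequality is therefore linear in $\|f\|_{N+2}^2$, with coefficients depending on $\ka$, $\eps$ and $\|f\|_N$. The smallness in $H^2_x(L^2_v)$ persists for a short time, since $\pt_tf^k$ is bounded in that space. Thus the iterates are bounded in $\cH^{N+2}$ on a short interval, and the same estimate for differences shows that they converge in $H^2_x(L^2_v)$. Gronwall's inequality gives the continuation criterion.
\end{proof}

We now prove the uniform estimate.

\begin{lem}\label{apr}
Let $f$ be a solution on $[0,T_0]$ given by Lemma \ref{loc}, and set
$$
A=\sup_{0\le T\le T_0}\Big(\cX_{N-1}(f;T)^{1/2}+\tau(T)^{-1/4}\cX_N(f;T)^{1/2}\Big).
$$
If $\kb A\le\delta$ and $\delta$ is small enough, then $A\le C\|f_0\|_N$.
\end{lem}

\begin{proof}
Fix $T\le T_0$. We apply Lemma \ref{lin} for $m=N$ and $m=N-1$, with
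$$
g=f,\qquad b=\phi-W\rho,\qquad S=0,\qquad H=\Gamma(f,f).
$$
Lemma \ref{pt} is available by \eqref{cmp}. In each term of $Z^IH$, one factor has order at most $N/2\le N-4$. Hence, by \eqref{p3},
\begin{equation}\label{a1}
\ka\int\|Z^IH\|_{1/\nu}^2dt\ls\delta^2\cX_m,\qquad I\in\cI_m .
\end{equation}
Since $\|\Omega^{1/2}u\|\approx\ka^{1/2}\|u\|+\|u\|_{\dot H^{1/2}}$, it follows from \eqref{ell}, \eqref{p1} and \eqref{om} that
\begin{equation}\label{a2}
\sum_{I\in\cI_m^0}[Z^Ib]^2\ls A^2\sum_{I\in\cI_m^0}\Big(\sup\|Z^I\rho\|^2+\int\ell^{-3}\|\Omega^{1/2}Z^I\rho\|^2dt\Big)\ls\delta^2\cX_m .
\end{equation}

The left side of \eqref{split} is a linear combination of the terms
$$
C_{I,J}=\nabla Z^J\phi\cdot DZ^{I-J}f,\qquad 0\ne J=(\alpha',\beta',0)\le I .
$$
If $|J|\le N-5$, then $\|\nabla Z^J\phi\|_{L^\infty}\ls A\ell^{-5/2}$ by \eqref{p1} and $t/\Lambda\le\ell$. Also $\|DZ^{I-J}f\|\ls\tau\cE_m^{1/2}$. Thus
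\begin{equation}\label{a3}
\|C_{I,J}\|\ls A\tau\ell^{-5/2}\cE_m^{1/2}\le\delta\theta_0\cE_m^{1/2}.
\end{equation}
If $|J|\ge N-4$, then $|I-J|\le4\le N-4$, and \eqref{p2} gives
\begin{equation}\label{a4}
\|C_{I,J}\|\ls A\tau\ell^{-3/2}\|\nabla Z^J\phi\| .
\end{equation}

Let $m=N$. The case $|J|=N$ occurs only for $J=I\in\cI_N^0$. We write this term as $\nabla\zeta_I\cdot w$, with $\zeta_I=Z^I\phi$ and $w=Df$, and we put all other terms in $S_I$. By \eqref{a2},
$$
\int\|\Theta^{1/2}\zeta_I\|^2dt\ls\cX_N .
$$
For $|J|\le N-1$, \eqref{ell} and the last inequality of \eqref{om} give
$$
\|\nabla Z^J\phi\|^2\ls\kb\sum_{J'\in\cI_N^0}\cK_1(Z^{J'}f).
$$
By \eqref{a3}, \eqref{a4} and the definition of $\theta$, we conclude that
$$
\|S_I\|\cE_N^{1/2}\ls\delta\theta\cE_N+\delta\sum_{J'\in\cI_N^0}\cK_1(Z^{J'}f).
$$
Now \eqref{lin1}, \eqref{a1}, \eqref{a2} and \eqref{cmp} imply
$$
\cX_N(f;T)\ls\|f_0\|_N^2+\delta\int_0^T\theta(t)\cX_N(f;t)dt,\qquad T\le T_0 .
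$$
By Gronwall's inequality and \eqref{w2},
\begin{equation}\label{a5}
\cX_N(f;T)\ls\tau(T)^{C\delta}\|f_0\|_N^2\le\tau(T)^{1/2}\|f_0\|_N^2 .
\end{equation}

Let $m=N-1$. This time we take $w=0$ and $\delta_*=0$, and put every $C_{I,J}$ in $S_I$. We have $|J|\le N-1$ and $|\alpha'|\le N-2$, so
$$
(\alpha'+e_j,\beta',0)\in\cI_N,\qquad (\alpha',\beta'+e_j,0)\in\cI_N .
$$
Therefore $(1+t/\lambda)\|\nabla Z^J\rho\|\ls\tn{f(t)}_N$. With \eqref{ell}, this shows that $\|\nabla Z^J\phi\|\ls A\tau^{1/4}\ell^{-1}$ after summing over the indices $J$ with the same $|\alpha'|$ and $|\beta'|$. Hence the right side of \eqref{a4} is at most $C\delta\theta_0A$, which is integrable in time. Lemma \ref{lin} now gives
$$
\cX_{N-1}(f;T)\ls\|f_0\|_N^2+\delta A^2 .
$$
Together with \eqref{a5}, this yields $A^2\ls\|f_0\|_N^2+\delta A^2$ and proves the lemma.
\end{proof}

The next lemma gives uniqueness and both limits.

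\begin{lem}\label{dif}
Let $(f,\phi)$ and $(f',\phi')$ be solutions in $C([0,T];\cH^{N-1})$ with parameters $(\ka,\eps)$ and $(\ka',\eps')$. Suppose that each satisfies $\tn{\cdot}_{N-1}\le A\le\delta/\kb$, with its own weights and with $\delta$ small. Assume either that $\ka'=\ka$, or that $\ka'=0<\ka\le1$ and $T\le1/\ka$. Then for $t\le T$,
\begin{gather}
\tn{(f-f')(t)}_3\ls\tau^{1/4}\big(\|f_0-f_0'\|_3+A\kb|\eps^2-\eps'^2|+A|\ka-\ka'|t\big),\label{d1}\\
\|\phi-\phi'\|_{X}\ls\|\rho[f-f']\|_{X}+A|\eps^2-\eps'^2|,\qquad X=H^1\ \text{or}\ W^{1,\infty}.\label{d2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{reg}, the weights of the two solutions are comparable on $[0,T]$. Hence Lemma \ref{pt} applies to both. The differences $g=f-f'$ and $\varphi=\phi-\phi'$ solve the equation of Lemma \ref{lin}, with $\varphi=W\rho[g]+b$ and
\begin{gather*}
S=\nabla\varphi\cdot Df'+(\ka-\ka')\big(Lf'+\Gamma(f',f')\big),\qquad H=\Gamma(f+f',g),\\
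b=W\big(-p\varphi+(\eps^2-\eps'^2)\Delta\phi'\big),\qquad p=\int_0^1(e^{\phi'+s\varphi}-1)ds .
\end{gather*}
By \eqref{p1}, $\|Z^Jp\|_{W^{1,\infty}}\ls A\ell^{-3/2}$ and $\|Z^J\Delta\phi'\|_{H^1}\ls A\ell^{-2}$ for $J\in\cI_3^0$. The formula for $b$ and \eqref{p1} then give \eqref{d2}.

Take $m=3$ and write $\cX_3=\cX_3(g;T)$. Let $\mathcal B=\sum_{J\in\cI_3^0}[Z^Jb]^2$. Then
\begin{equation}\label{d3}
\sum_{J\in\cI_3^0}\Big(\sup\|Z^J\varphi\|^2+\int\|\Theta^{1/2}Z^J\varphi\|^2dt\Big)\ls\cX_3+\mathcal B .
\end{equation}
By the Leibniz rule and \eqref{prod2},
$$
\mathcal B\ls\delta^2(\cX_3+\mathcal B)+A^2\kb^2|\eps^2-\eps'^2|^2 ,
$$
and the term $\delta^2\mathcal B$ can be absorbed. The contribution of $H$ is at most $C\delta^2\cX_3$ by \eqref{p3}. The commutator with $\nabla\phi\cdot D$ satisfies \eqref{a3}, because $3\le N-5$.

In $Z^I(\nabla\varphi\cdot Df')$, the term with three derivatives on $\nabla\varphi$ is $\nabla\zeta_I\cdot w$, where $\zeta_I=Z^I\varphi$ and $w=Df'$. By \eqref{p2} and \eqref{om}, the other terms have norm at most
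$$
C\delta\theta^{1/2}\sum_{J\in\cI_3^0}\|\Theta^{1/2}Z^J\varphi\| .
$$
Finally, if $\ka'\ne\ka$, then $\Lambda\le\sqrt2$. In this case \eqref{gam}, the bound $\|\nu u\|\ls\|Yu\|$ and the Sobolev inequality in $x$ give $\|Z^I(Lf'+\Gamma(f',f'))\|\ls A$.

Inserting these bounds and \eqref{d3} in \eqref{lin1}, we obtain
$$
\cX_3(g;T)\ls\|g(0)\|_3^2+A^2\kb^2|\eps^2-\eps'^2|^2+A^2|\ka-\ka'|^2T^2+\delta\int_0^T\theta\,\cX_3(g;t)dt .
$$
The same holds for every smaller $T$. Gronwall's inequality and \eqref{w2} give \eqref{d1}.
\end{proof}

\begin{proof}[\underline{\bf Proof of Theorem \ref{thm1}}]
Suppose first that $\eps>0$ and $f_0\in\cH^{N+2}$. The quantity $A$ of Lemma \ref{apr} is continuous in $T_0$, and is at most $C\|f_0\|_N$ for $T_0=0$. If $\delta_0$ is small, the continuity argument gives $A\le C\|f_0\|_N$ on the interval of existence. Since
$$
\|f\|_{H^2_x(L^2_v)}\ls A,\qquad \|f\|_N\ls\tau^{N+1/4}A,
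$$
the solution is global by Lemma \ref{loc}.

In general, choose $\eps_k\in(0,1]$ with $\eps_k\to\eps$. Regularize $F_0=M+\sqrt Mf_0$ by a nonnegative mollifier in $x$ and by the Fokker-Planck semigroup $e^{s\nabla_v\cdot(\nabla_v+v)}$ in $v$. Both preserve $M$ and nonnegativity, and the second acts on $f_0$ as the harmonic oscillator semigroup. This gives admissible data $f_0^k\in\cH^{N+2}$ converging to $f_0$ in $\cH^N$.

By Lemma \ref{dif}, the corresponding solutions form a Cauchy sequence in $C([0,T];\cH^3)$ for every $T$. By interpolation they converge in $C([0,T];\cH^{N-1})$. The limit solves \eqref{VPB} and has $F\ge0$. By weak lower semicontinuity it satisfies $A\le C\|f_0\|_N$, which contains \eqref{main}. Uniqueness follows from Lemma \ref{dif}, and \eqref{dec1} from Lemma \ref{pt}.
\end{proof}

\begin{proof}[\underline{\bf Proof of Theorem \ref{thm2}}]
Let $m=N-9$ and $A=C\|f_0\|_N$. In this proof all indices have $\sigma=0$ and order at most $m$. Let $\Pi_r$ be the projection on $|\xi|\le r$, so that $\|\Pi_ru\|\ls r^{3/2}\|u\|_{L^1_x(L^2_v)}$. Define
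$$
A_*(T)=\sup_{t\le T}\ \sup_{r>0}\ r^{-3/2}\sum_{|\alpha|+|\beta|\le m}\lambda(t)^{-|\alpha|}\|\Pi_rY^\alpha\pt_x^\beta f(t)\| .
$$
We regard the whole nonlinearity as a source:
$$
S=\nabla\phi\cdot Df+W\big((e^\phi-1)\nabla\phi\big)\cdot v\chi_0,\qquad H=\Gamma(f,f).
$$
Apply \eqref{lin2} to $\Pi_rf$, with sources $\Pi_rS$ and $\Pi_rH$. We estimate each product in $L^1_x$ by the Cauchy-Schwarz inequality, using \eqref{main}, \eqref{ell} and \eqref{gam}. This gives
\begin{equation}\label{b1}
A_*(T)\ls\|f_0\|_*+A\sum_J\int_0^T\tau\|\nabla Z^J\rho\|dt+A\sum_J\Big(\ka\int_0^T\|Z^Jf\|_\nu^2dt\Big)^{1/2}.
\end{equation}
In particular $A_*(T)$ is finite.

Let $\psi$ be a Hermite function and $u=(Z^Jf,\psi)$. We have $\|\Pi_ru\|\ls r^{3/2}A_*$. Since $m+7=N-2$, \eqref{mom} also gives $\|\nabla^7u\|\ls A\ell^{-7}$. Splitting at the frequency $r=\ell^{-14/17}$, we obtain
$$
\|u\|\ls(A+A_*)\ell^{-21/17},\qquad \|\nabla u\|\ls(A+A_*)\ell^{-35/17}.
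$$
Moreover $\ka\int\|P_1Z^Jf\|_\nu^2dt\ls A^2$, by the bound on $\cX_{N-1}$. Since $35/17>2$ and $42/17>2$, it follows from \eqref{b1} and \eqref{w2} that
$$
A_*\ls\|f_0\|_*+\kb A(A+A_*).
$$
Hence $A_*(T)\ls\|f_0\|_*$ for all $T$, if $\delta_0$ is small.

Applying \eqref{mom} to $\Pi_rf$, we find that the part of $(f,\psi)$ with frequencies $r/2<|\xi|\le r$ has norm at most $C\|f_0\|_*r^{3/2}(1+\ell r)^{-m}$. Summation over dyadic $r$ gives
\begin{equation}\label{b2}
\|\nabla^j(f,\psi)\|\ls\|f_0\|_*\ell^{-3/2-j},\qquad j\le m-2 .
\end{equation}
By \eqref{ell} the same bound holds for $\phi$. Then \eqref{dec2} follows from $\|u\|_{L^\infty}^2\ls\|\nabla u\|\|\nabla^2u\|$.
\end{proof}

\begin{proof}[\underline{\bf Proof of Theorem \ref{thm3}}]
By \eqref{sob}, $\|g\|_{\WL}\ls\ell^{-3/2}\tn g_3$. Since $\tau\le\ell$, Lemma \ref{dif} with $\ka'=\ka$ and $\eps'=0$ gives \eqref{qn}.

For \eqref{cl}, take $\ka'=0$ and $\eps'=\eps$. For $t\le1/\ka$, Lemma \ref{dif} bounds the difference by $C\delta_0\ka\,t(1+t)^{-5/4}$. For $t\ge1/\ka$, both solutions are at most $C\delta_0\ka^{3/2}$, by Lemma \ref{pt} and \eqref{reg}. This proves \eqref{cl}.

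For \eqref{att}, we drop the index $\eps$ and allow constants to depend on $\|f_0\|_*$. Let
$$
z=f^\ka-e^{-\ka\nu t}f^0,\qquad G^\ka=\nabla\phi^\ka\cdot(Df^\ka-v\chi_0).
$$
Then $z(0)=0$ and
$$
(\pt_t+v\cdot\nabla+\ka\nu)z=G^\ka-e^{-\ka\nu t}G^0+\ka Kf^\ka+\ka\Gamma(f^\ka,f^\ka).
$$
By \eqref{p1}, \eqref{b2} and \eqref{reg}, we have $\|G^\ka(t)\|\ls\tau\ell^{-5/2}\ls(1+t)^{-5/4}$ for all $\ka\in[0,1]$. By Lemma \ref{dif}, $G^\ka(t)\to G^0(t)$ in $L^2$ for each $t$. Dominated convergence gives
$$
\int_0^\infty\|G^\ka-e^{-\ka\nu t}G^0\|dt\to0\qquad\text{as }\ka\to0 .
$$

By \eqref{gam} and \eqref{p2}, $\|\Gamma(f^\ka,f^\ka)\|\ls\tau\ell^{-3/2}\le\ell^{-1/2}$. Since $K$ is compact, for every $c>0$ it is within $c$, in operator norm, of an operator that depends on finitely many Hermite moments. Hence \eqref{b2} gives $\|Kf^\ka\|\le Cc+C_c\ell^{-3/2}$.

Now $\ell\gtrsim(1+t)^{1/2}$, and with $\nu_0=\inf\nu>0$,
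$$
\ka\int_0^te^{-\ka\nu_0(t-s)}(1+s)^{-1/4}ds\ls\ka^{1/4}.
$$
Duhamel's formula therefore gives $\limsup_{\ka\to0}\sup_t\|z(t)\|\le Cc$. As $c$ is arbitrary, \eqref{att} follows.
\end{proof}

\end{document}
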